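\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[margin=0.8in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{Nonnegativity-preserving Runge--Kutta methods of arbitrary order for homogeneous nonlinear evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study order-preserving systems of differential equations whose right-hand side is homogeneous of degree $m$, such as monotone discretizations of the porous medium, fast diffusion and Burgers equations. For $m=1$, a theorem of Bolley and Crouzeix says that a Runge--Kutta method that preserves nonnegativity for every time step has order at most one. We prove that this barrier exists for no other degree. For every $m\neq1$ we construct diagonally implicit Runge--Kutta methods of arbitrary order, with constant coefficients and no limiter, that preserve nonnegativity for every time step and every such system. For gradient flows of power type the methods also dissipate the energy and converge uniformly with respect to the mesh. We give second-order schemes with few stages in closed form.
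\end{abstract}

\section{Introduction}

Our subject is the time discretization of a class of evolution equations modelled on
\begin{equation}\label{eq:intro}
\partial_t u=\Delta(u^m),\qquad m>0,
\end{equation}
which is the porous medium equation if $m>1$ and the fast diffusion equation if $m<1$ (the class is described in Section~\ref{sec:problem}). The unknown is a density, and it remains nonnegative if it is so initially.

We ask whether a Runge--Kutta method of order higher than one can share this property for \emph{every} time step $\tau$, whatever the spatial mesh.

The question matters because solutions of \eqref{eq:intro} do reach the value zero. For $m>1$ they may vanish on open sets, and for $m<1$ they may become extinct in finite time; see \cite{Vazquez}. An arbitrarily small undershoot then produces a negative density. To prevent this, one needs:
\begin{itemize}
\item[(i)] a spatial discretization that obeys a comparison principle; and
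\item[(ii)] a time integrator that keeps the solution of the resulting stiff system nonnegative.
\end{itemize}
Requirement (i) is well understood. It is met by the standard finite difference and two-point finite volume schemes, and by piecewise affine finite elements with a lumped mass matrix on weakly acute meshes \cite{Fujii}. The backward Euler method then meets requirement (ii) for all $\tau$.

Going beyond first order is a different matter. Bolley and Crouzeix \cite{BC} proved that a Runge--Kutta method that preserves nonnegativity for all $\tau$ and all linear systems with a comparison principle has order at most one. Spijker \cite{Spijker} found the same barrier for contractivity. Strong stability preserving methods of higher order need a restriction on $\tau$, of the form $\tau\le Ch^2$ for \eqref{eq:intro} on a mesh of size $h$, and even then their order cannot exceed six \cite{K91}. Step size conditions adapted to particular problems have been studied in, for example, \cite{K92,FKL}.

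The design of integrators that combine high order with positivity, described as an outstanding open problem in \cite{BIM}, has therefore largely moved outside the class of Runge--Kutta methods. Patankar-type schemes \cite{BDM,OT} and the schemes of \cite{BIM,Pezzella} use solution-dependent weights or exponentials. Other approaches cut off negative values \cite{LYZ} or, for degenerate parabolic equations, impose the constraint through Lagrange multipliers \cite{Yan}. The work closest to ours is that of N\"u{\ss}lein, Ranocha and Ketcheson \cite{NRK}, who keep the stages of a Runge--Kutta method and choose new weights by linear programming whenever a step would be negative. The weights then depend on the solution, and the order of such a step may drop to one. We know of no Runge--Kutta method of order two or more that has been shown to preserve nonnegativity unconditionally for \eqref{eq:intro} with $m\ne1$.

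Our main result is that the barrier is a feature of the degree $m=1$ alone. For every $m\neq1$ and every $p$, there is a diagonally implicit Runge--Kutta method of order $p$ that preserves nonnegativity for all $\tau>0$ and all order-preserving systems that are homogeneous of degree $m$. Its coefficients do not depend on the solution, the mesh, the space dimension or the diffusion coefficient, and no ellipticity is required. Like every Runge--Kutta method, it conserves all linear invariants, and in particular the mass.

The proof has two ingredients. The first is the scaling argument of B\'enilan and Crandall \cite{BeCr}, which shows that a chain of backward Euler steps dominates, up to a constant, a chain with the same number of steps of a different length. The second is that, if such chains are averaged and restarted repeatedly, the domination persists while the resulting schemes become rich enough to adjust every order condition separately. A small correction by these schemes removes the error terms of the backward Euler method without changing its sign.

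Section~\ref{sec:problem} sets out our hypotheses and the examples. The methods are constructed in Section~\ref{sec:method}. Section~\ref{sec:positivity} contains the main result, Theorem~\ref{thm:main}, together with counterexamples that mark its limits. In Section~\ref{sec:error} we prove energy decay and two error estimates that require no relation between $\tau$ and the mesh. The general construction is not economical in the number of stages, and so we end, in Section~\ref{sec:explicit}, with short second-order schemes.

\section{The semidiscrete problem}\label{sec:problem}

After discretization in space, the problem to be solved is
\begin{equation}\label{eq:ode}
u'(t)=F(u(t)),\qquad u(0)=u_0\in\R^N_{\ge0},
\end{equation}
where $F:\R^N_{\ge0}\to\R^N$ and $N$ is arbitrary. Inequalities, powers and absolute values of vectors are understood componentwise, and $\one:=(1,\dots,1)^{\rm T}$.

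\begin{definition}
Let $m>0$. We call $F$ \emph{admissible of degree $m$} if, for all $\lambda>0$ and $v,y,z\in\R^N_{\ge0}$:
\begin{itemize}
\item[(a)] the equation $x-\lambda F(x)=v$ has a solution $x\in\R^N_{\ge0}$;
\item[(b)] $y-\lambda F(y)\le z-\lambda F(z)$ implies $y\le z$;
\item[(c)] $F(ry)\ge r^mF(y)$ for $0<r\le1$.
\end{itemize}
\end{definition}

By (b), the solution in (a) is unique. We denote it by $J_\lambda v$; this is the backward Euler step of length $\lambda$. Again by (b), the map $J_\lambda$ is order-preserving. Condition (c) holds with equality if $F$ is homogeneous of degree $m$, and the inequality leaves room for nonnegative sources and boundary data. Conditions (a) and (b) can be checked with the following standard criterion.

\begin{lemma}\label{lem:criterion}
Let $F$ be continuous, with $F(0)\ge0$. Suppose that $F_i$ is nondecreasing in $u_j$ for $j\ne i$, and that $\sum_i\omega_iF_i$ is nonincreasing in each variable, for some weights $\omega_i>0$. Then (a) and (b) hold.
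\end{lemma}

\begin{proof}
For (b), let $I:=\{i:y_i>z_i\}$ and $w:=\max(y,z)$. We have $F_i(y)\le F_i(w)$ for $i\in I$ and $F_i(z)\le F_i(w)$ for $i\notin I$. Hence
\[
\sum_{i\in I}\omega_i(y_i-z_i)\le\lambda\sum_{i\in I}\omega_i(F_i(y)-F_i(z))\le\lambda\sum_{i=1}^N\omega_i(F_i(w)-F_i(z))\le0,
\]
so that $I$ is empty. For (a), consider the set of all $x\ge0$ with $x-\lambda F(x)\le v$. It is closed and contains $0$. It is bounded, because its elements satisfy $\sum_i\omega_ix_i\le\sum_i\omega_i(v_i+\lambda F_i(0))$. Let $x$ maximize $\sum_ix_i$ over this set. If the $i$-th inequality were strict, then a small increase of $x_i$ would preserve all $N$ inequalities. Thus $x$ is a solution.
\end{proof}

The lemma applies to both of the following examples.

\begin{example}\label{ex:pme}
Let $M={\rm diag}(\omega_i)$ with $\omega_i>0$, let $S$ have nonpositive off-diagonal entries and nonnegative column sums, and let $f\ge0$. Then
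\[
F(u):=-M^{-1}Su^m+f
\]
is admissible of degree $m$. This covers the discretizations of \eqref{eq:intro} mentioned in the introduction, with Dirichlet, Neumann or periodic boundary conditions. Since $S$ need be neither symmetric nor sparse, it also covers upwind schemes for $\partial_tu+{\rm div}(b(x)u^m)=0$ and monotone schemes for $\partial_tu+(-\Delta)^s(u^m)=0$.
\end{example}

\begin{example}\label{ex:plap}
Let $w_{ij}=w_{ji}\ge0$ for $1\le i,j\le N'$, where $N'\ge N$, and prescribe boundary values $u_j:=g_j\ge0$ for $j>N$. Define
\[
F^g_i(u):=\frac1{\omega_i}\sum_{j=1}^{N'}w_{ij}\,|u_j-u_i|^{m-1}(u_j-u_i),\qquad i=1,\dots,N.
\]
This is the $(m+1)$-Laplacian of a weighted graph, and monotone difference schemes for ${\rm div}(|\nabla u|^{m-1}\nabla u)$ of this form are studied in \cite{dTL}. Condition (c) holds because $r^mF^g(u)=F^{rg}(ru)\le F^g(ru)$.
\end{example}

\section{The time-stepping method}\label{sec:method}

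Fix an integer $p\ge1$. We put $\sigma:=1/2$ if the method is meant for degrees $m>1$, and $\sigma:=2$ if it is meant for degrees $m<1$. Nothing else in this section depends on $m$. The word \emph{order} refers to the classical order of a Runge--Kutta method for general nonlinear systems.

\subsection{Averaged Euler schemes}

For $l=1,\dots,p$, let $I_l$ be the closed interval with endpoints $\sigma^{(l-1)/p}$ and $\sigma^{l/p}$. Let $k\ge1$ be an integer, which will be chosen large, and set
\[
n:=pk,\qquad \mu:=\tau/n.
\]
We describe one step of length $\tau$, starting from a vector $u\ge0$.

\begin{definition}
The only \emph{averaged Euler scheme} of level $0$ is $Y=u$. An averaged Euler scheme of level $l\in\{1,\dots,p\}$ is a finite sum
\begin{equation}\label{eq:level}
Y=\sum_q a_q\,J_{\theta_q\mu}^{\,k}Y^{(q)},\qquad a_q\ge0,\quad\sum_qa_q=1,\quad\theta_q\in I_l,
\end{equation}
in which each $Y^{(q)}$ is an averaged Euler scheme of level $l-1$. The numbers $a_q$ and $\theta_q$ that occur at all levels are the \emph{parameters} of $Y$.
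\end{definition}

Our methods have the form
\begin{equation}\label{eq:method}
R_\tau u:=U+\sum_jc_jY_j,\qquad U:=J_\mu^{\,n}u,\qquad\sum_jc_j=0,
\end{equation}
where the $Y_j$ are finitely many averaged Euler schemes of level $p$. We measure the size of the correction by
\[
\eta:=\sum_j|c_j|.
\]

Let us check that \eqref{eq:method} is a Runge--Kutta method. We count each application of a map $J_\lambda$ as a separate stage, with value $Z_i$. The $n$ stages that lead to $U$ are called \emph{principal} and the others \emph{auxiliary}. Each stage solves $Z_i=V+\lambda F(Z_i)$, where $0<\lambda\le2\mu$ and $V$ is either $u$ or a convex combination of earlier stage values. By induction, every stage value and every average \eqref{eq:level} can be written as
\begin{equation}\label{eq:beta}
Z=u+\tau\sum_i\beta_iF(Z_i),\qquad\beta_i\ge0,\quad\sum_i\beta_i\le2,
\end{equation}
with coefficients that depend only on $k$, $p$ and the parameters. Thus \eqref{eq:method} is a diagonally implicit Runge--Kutta method,
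\begin{equation}\label{eq:rk}
R_\tau u=u+\tau\sum_ib_iF(Z_i),\qquad b_i=\frac1n\ \text{ for principal } i,\qquad\sum_{i\ \rm auxiliary}|b_i|\le2\eta.
\end{equation}
For admissible $F$, all of its stage values are well defined and nonnegative.

\subsection{The order conditions}

Let $\mathcal T$ be the set of rooted trees with at most $p$ vertices, let $N_p$ be its cardinality, and let $|t|$ be the number of vertices of $t$. We use Butcher's polynomial system in $\R^{\mathcal T}$,
\begin{equation}\label{eq:butcher}
x'=G(x),\qquad x(0)=0,\qquad G_t(x):=x_{t_1}\cdots x_{t_q},
\end{equation}
where $t_1,\dots,t_q$ are the trees obtained from $t$ by deleting its root, and the empty product is $1$. Distinct trees give distinct monomials $G_t$. The system is triangular with respect to $|t|$. Its flow $\Psi_s(x)$ is therefore a polynomial in $(s,x)$, and the stage equations of any Runge--Kutta method applied to it have a unique solution.

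One step of length $1$ produces the vector of the elementary weights of the method, while $\Psi_1(0)$ is the vector of the reciprocal tree densities. Butcher's theorem on order conditions \cite[Chapter~3]{Butcher} thus takes the following form: \emph{a Runge--Kutta method has order at least $p$ if and only if one step of length $1$ for \eqref{eq:butcher} gives exactly $\Psi_1(0)$.}

Apply an averaged Euler scheme with fixed parameters to \eqref{eq:butcher}, with $\tau=1$. The backward Euler method converges with order one, so $J^k_{\theta\mu}x=\Psi_{\theta/p}(x)+O(1/k)$, locally uniformly in $x$. The result of the scheme therefore converges as $k\to\infty$. The limits obtained from the schemes of level $l$ form the convex set $K_l$ given by
\[
K_0:=\{0\},\qquad K_l:={\rm conv}\,\{\Psi_{\theta/p}(x):\ \theta\in I_l,\ x\in K_{l-1}\}.
\]
The next lemma is the reason for the repeated averaging in \eqref{eq:level}.

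\begin{lemma}\label{lem:span}
The affine hull of $K_p$ is $\R^{\mathcal T}$.
\end{lemma}

\begin{proof}
Let $V_l$ be the affine hull of $K_l$, and let $(e_t)$ be the canonical basis. We show by induction that $V_l$ contains $0$ and all $e_t$ with $|t|\le l$. This is clear for $l=0$.

Assume the claim for $l-1$, and let $\varphi$ be an affine function that vanishes on $K_l$. The convex set $K_{l-1}$ has nonempty interior in $V_{l-1}$, and $I_l$ has positive length. Hence the polynomial $(s,x)\mapsto\varphi(\Psi_s(x))$ vanishes on a nonempty open subset of $\R\times V_{l-1}$, and so on all of it. Taking $s=0$ and $x=0$ shows that $\varphi$ is linear. Differentiation at $s=0$ gives
\[
\sum_{t\in\mathcal T}\varphi(e_t)\,G_t(x)=0\qquad\forall\,x\in V_{l-1}.
\]
By the induction hypothesis, we may let the coordinates $x_t$ with $|t|<l$ vary freely and set the others to zero. The monomials $G_t$ that survive are distinct, and they include all those with $|t|\le l$. Therefore $\varphi(e_t)=0$ for $|t|\le l$. As $\varphi$ was arbitrary, the claim holds for $l$.
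\end{proof}

\begin{proposition}\label{prop:order}
There are constants $k_0$ and $C_0$, and parameters for schemes $Y_0,\dots,Y_{N_p}$ of level $p$, all depending only on $p$ and $\sigma$, with the following property. For every $k\ge k_0$, the coefficients $c_j$ can be chosen so that \eqref{eq:method} has order at least $p$ and $\eta\le C_0/k$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:span} we can choose the parameters so that the limits $y_0,\dots,y_{N_p}\in K_p$ of the schemes $Y_j$ are affinely independent. Let $y_j^k$ and $x^k$ be the values of $Y_j$ and $U$ for the system \eqref{eq:butcher} with $\tau=1$. The conditions to be satisfied are
\begin{equation}\label{eq:linsys}
\sum_jc_j=0,\qquad\sum_jc_j\,y_j^k=\Psi_1(0)-x^k.
\end{equation}
This is a square linear system. Its matrix converges to an invertible matrix as $k\to\infty$, and its right-hand side is $O(1/k)$. The assertion follows.
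\end{proof}

\section{Preservation of nonnegativity}\label{sec:positivity}

\subsection{Domination by the principal chain}

We begin with a discrete, one-sided version of the scaling identity of \cite{BeCr}.

\begin{lemma}\label{lem:scaling}
Let $F$ be admissible of degree $m$. For $0<r\le1$, $\lambda>0$, $k\ge1$ and $v\ge0$,
\begin{equation}\label{eq:scaling}
r\,J^{\,k}_{r^{m-1}\lambda}v\le J_\lambda^{\,k}(rv).
\end{equation}
\end{lemma}

\begin{proof}
Let $y:=J_{r^{m-1}\lambda}v$. By (c),
\[
ry-\lambda F(ry)\le r\big(y-r^{m-1}\lambda F(y)\big)=rv,
\]
and (b) gives $ry\le J_\lambda(rv)$. This is the case $k=1$. The general case follows by induction, since $J_\lambda$ is order-preserving.
\end{proof}

For $m=1$ the two step lengths in \eqref{eq:scaling} coincide. For every other $m$ they differ, and this gives a bound whose constant does not depend on $k$.

\begin{lemma}\label{lem:domination}
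Let $F$ be admissible of degree $m\ne1$, and let $\sigma$ be chosen as in Section~\ref{sec:method}. For all $\tau>0$, $k\ge1$ and $u\ge0$, every averaged Euler scheme $Y$ of level $p$ satisfies
\[
0\le Y\le2^{1/|m-1|}\,U.
\]
\end{lemma}

\begin{proof}
Let $r_l:=\sigma^{l/(p(m-1))}=2^{-l/(p|m-1|)}$, so that $1=r_0>r_1>\dots>r_p$. We show that $r_lY\le J_\mu^{\,lk}u$ for every scheme $Y$ of level $l$. This is trivial for $l=0$. Assume it for $l-1$, and consider one term of \eqref{eq:level}. As $\theta_q\in I_l$, we have $\theta_q=r^{m-1}$ for some $r\in[r_l,r_{l-1}]$. By Lemma~\ref{lem:scaling} and the induction hypothesis,
\[
r_l\,J^{\,k}_{\theta_q\mu}Y^{(q)}\le r\,J^{\,k}_{\theta_q\mu}Y^{(q)}\le J_\mu^{\,k}\big(rY^{(q)}\big)\le J_\mu^{\,k}\big(r_{l-1}Y^{(q)}\big)\le J_\mu^{\,lk}u.
\]
It remains to multiply by $a_q$ and sum over $q$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
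Let $p\ge1$, $0<\varepsilon<1$ and $m_0>0$ with $m_0\ne1$. There exist an integer $n$ and a diagonally implicit Runge--Kutta method $R_\tau$ of order at least $p$ with the following property. Let $N$ be arbitrary and let $F$ be admissible of degree $m$, where $m\ge m_0$ if $m_0>1$, and $m\le m_0$ if $m_0<1$. Then, for all $\tau>0$ and $u\in\R^N_{\ge0}$, all stage values are nonnegative and
\begin{equation}\label{eq:main}
0\le(1-\varepsilon)\,J_{\tau/n}^{\,n}u\le R_\tau u\le(1+\varepsilon)\,J_{\tau/n}^{\,n}u.
\end{equation}
\end{theorem}

\begin{proof}
Take the method of Proposition~\ref{prop:order} with any $k\ge k_0$ such that $2^{1/|m_0-1|}C_0/k\le\varepsilon$. By Lemma~\ref{lem:domination},
\[
|R_\tau u-U|\le\sum_j|c_j|\,Y_j\le2^{1/|m-1|}\eta\,U\le\varepsilon\,U.\qedhere
\]
\end{proof}

When the equation is invariant under the addition of constants, the full maximum principle follows.

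\begin{corollary}\label{cor:max}
Apply the method of Theorem~\ref{thm:main} to Example~\ref{ex:plap}. If all components of $u$ and $g$ lie in $[a,b]\subset\R_{\ge0}$, then so do those of $R_\tau u$, for every $\tau>0$.
\end{corollary}

\begin{proof}
We indicate the boundary data by a superscript. Let $a\one\le v\le b\one$. Since $F^g(b\one)\le0\le F^g(a\one)$, condition (b) gives $a\one\le J^g_\lambda v\le b\one$. By uniqueness,
\[
J_\lambda^gv-a\one=J_\lambda^{g-a}(v-a\one),\qquad b\one-J^g_\lambda v=J_\lambda^{b-g}(b\one-v).
\]
These identities pass to compositions and affine combinations. Hence $R^g_\tau u-a\one=R_\tau^{g-a}(u-a\one)\ge0$ and $b\one-R^g_\tau u=R_\tau^{b-g}(b\one-u)\ge0$.
\end{proof}

\begin{remark}
The proof of \eqref{eq:main} uses only that the $J_\lambda$ are order-preserving maps of a positive cone into itself that satisfy \eqref{eq:scaling}. It therefore also applies without spatial discretization, for example to the resolvents of \eqref{eq:intro} in $L^1$.
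\end{remark}

\subsection{Limits of the result}

One may ask whether a single method could serve all $m\neq1$, and whether Corollary~\ref{cor:max} extends to Example~\ref{ex:pme}. Both answers are negative, by the argument of \cite{BC}. A general method may have negative stage values, so in this subsection $u^m$ stands for $|u|^{m-1}u$.

\begin{proposition}\label{prop:limits}
Consider a diagonally implicit Runge--Kutta method of order at least two, with nonnegative diagonal coefficients. There are $M$ and $S$ as in Example~\ref{ex:pme}, with $S=S^{\rm T}$, $S\one=0$ and $f=0$, such that:
\begin{itemize}
\item[(i)] for all $m$ in a neighbourhood of $1$, the method does not preserve nonnegativity for all $\tau$;
\item[(ii)] for each $m>0$, the method does not preserve the bounds $0\le u\le\one$ for all $\tau$.
\end{itemize}
\end{proposition}

\begin{proof}
For $u'=-Lu$, a step is multiplication by $\rho(\tau L)$, where $\rho$ is rational, has no pole in $[0,\infty)$, and satisfies $\rho(x)=e^{-x}+O(x^3)$ at $0$. Suppose that $\rho$ were completely monotone on $(0,\infty)$. By Bernstein's theorem it would be the Laplace transform of a probability measure with mean $1$ and variance $0$, that is, $\rho(x)=e^{-x}$, which is not rational. Hence $(-1)^{q-1}\rho^{(q-1)}(x)<0$ for some $q\ge1$ and $x>0$.

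Let $T$ be the adjacency matrix of the path with $q$ vertices, and let $A:=xI-yT$ with $0<2y<x$. By Taylor expansion,
\[
\rho(A)_{1q}=\frac{(-y)^{q-1}\rho^{(q-1)}(x)}{(q-1)!}+O(y^q)<0
\]
for small $y$. Border $A$ by one row and one column so as to obtain a symmetric matrix $S$ with $S\one=0$. Let $M:={\rm diag}(1,\dots,1,\omega)$ and $L:=M^{-1}S$. As $\omega\to\infty$ the last row of $L$ tends to zero, so that $\rho(L)_{1q}\to\rho(A)_{1q}$. We fix $\omega$ such that $\rho(L)_{1q}<0$.

We apply Lemma~\ref{lem:criterion} to $F(\cdot-b\one)$ with $b$ large and compare with constants. This shows that the stage equation $z+\lambda Lz^m=v$ has a unique solution for every real $v$, with $\|z\|_\infty\le\|v\|_\infty$. The solution therefore depends continuously on $(m,v)$. For $m=1$, a step of length $1$ from the unit vector $e_q$ has a negative first component, and (i) follows by continuity. For (ii), note that $F(\one)=0$ and $F'(\one)=-mL$. By the implicit function theorem, a step of length $1/m$ takes $\one-se_q$ to $\one-s\rho(L)e_q+o(s)$, whose first component exceeds $1$ for small $s>0$.
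\end{proof}

Nor can the comparison principle (b) be dropped. For $m>1$, the system $v'=0$, $u'=-v^{m-1}Lu$, with a scalar unknown $v$, satisfies (a) and (c), and it reduces to the linear problem when $v=1$.

\section{Energy decay and error estimates}\label{sec:error}

Classical order gives an error bound whose constant depends on $F$, and hence on the mesh. We now show that, for $k$ large enough, the methods of Theorem~\ref{thm:main} also satisfy bounds that are independent of the mesh. Throughout this section, $R_\tau$ is such a method, $F$ is admissible of a degree $m$ covered by that theorem, and the following hypothesis holds.

\begin{assumption}[Gradient structure]\label{ass:gradient}
The values of $F$ lie in a subspace $X\subset\R^N$, equipped with an inner product $\langle\cdot,\cdot\rangle$ and the associated norm $\|\cdot\|$, and
\[
\langle F(y),v\rangle=-E'(y)v\quad\forall\,y\ge0,\ v\in X,\qquad E(y):=\frac1{m+1}\sum_\kappa w_\kappa|\ell_\kappa(y)|^{m+1}.
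\]
Here the sum is finite, the weights $w_\kappa$ are positive, and the $\ell_\kappa$ are affine functions on $\R^N$.
\end{assumption}

Example~\ref{ex:plap} has this structure, with $X=\R^N$, $\langle u,v\rangle=\sum_i\omega_iu_iv_i$ and the differences $u_j-u_i$ as the functions $\ell_\kappa$. So does Example~\ref{ex:pme} when $S=S^{\rm T}$ and $f=0$. In that case $E(y)=\frac1{m+1}\sum_i\omega_i|y_i|^{m+1}$, the space $X$ is the range of $M^{-1}S$, and $\langle M^{-1}Sy,M^{-1}Sz\rangle:=y^{\rm T}Sz$ is the discrete $H^{-1}$ inner product. In general, the convexity of $E$ gives
\begin{equation}\label{eq:monotone}
\langle F(y)-F(z),y-z\rangle\le0\qquad\text{for } y,z\ge0 \text{ with } y-z\in X.
\end{equation}

\subsection{Three preparatory lemmas}

Let $B(y,z):=E(y)-E(z)-E'(z)(y-z)\ge0$. The first lemma is familiar from the quasi-norm analysis of the $p$-Laplacian \cite{BL,DE}.

\begin{lemma}\label{lem:bregman}
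There are a constant $\Lambda\ge1$, depending only on $m$, and a pseudometric $D$ on $\R^N$ such that, for all $v,y,z\in\R^N$,
\[
\Lambda^{-1}D(y,z)^2\le B(y,z)\le\Lambda D(y,z)^2,\qquad B(z-v,z)\le\Lambda B(z+v,z).
\]
\end{lemma}

\begin{proof}
Put $\phi(x):=|x|^{(m-1)/2}x$ and $D(y,z)^2:=\sum_\kappa w_\kappa|\phi(\ell_\kappa(y))-\phi(\ell_\kappa(z))|^2$. Arguing term by term, we may assume that $E(x)=|x|^{m+1}/(m+1)$ on $\R$. We have to compare $B(x+s,x)$, $B(x-s,x)$ and $|\phi(x+s)-\phi(x)|^2$. They are proportional if $x=0$. Otherwise, by homogeneity and symmetry, we may take $x=1$. All three are then continuous in $s$ and positive for $s\ne0$. They behave like positive multiples of $s^2$ as $s\to0$, and of $|s|^{m+1}$ as $|s|\to\infty$. Their ratios are therefore bounded.
\end{proof}

The second lemma controls all stages by the energy lost along the principal chain.

\begin{lemma}\label{lem:stages}
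Let $\delta:=E(u)-E(U)$. Then $\tau\|F(U)\|^2\le\delta$ and $\|U-u\|^2\le\tau\delta$. Moreover, every stage value or average $Z$, written as in \eqref{eq:beta}, satisfies
\begin{equation}\label{eq:stages}
\tau\sum_i\beta_i\|F(Z_i)\|^2\le E(u)-E(Z)\le6\delta,\qquad B(Z,U)\le6\delta,\qquad\|Z-U\|\le5\sqrt{\tau\delta}.
\end{equation}
\end{lemma}

\begin{proof}
For a stage $Z=V+\lambda F(Z)$, convexity gives $E(V)-E(Z)\ge E'(Z)(V-Z)=\lambda\|F(Z)\|^2$. The first inequality in \eqref{eq:stages} follows by induction, using the convexity of $E$ at each average. By the Cauchy--Schwarz inequality, it implies that
\[
\|Z-u\|^2\le2\tau\,(E(u)-E(Z)),\qquad\|U-u\|^2\le\tau\delta.
\]
If $z$ and $y=z+\mu F(y)$ are consecutive principal stage values, then \eqref{eq:monotone} gives $\|F(y)\|\le\|F(z)\|$. The first inequality in \eqref{eq:stages}, with $Z=U$, therefore yields $\tau\|F(U)\|^2\le\delta$.

Now let $a:=\|Z-u\|/\sqrt\tau$. Then $\|Z-U\|\le\sqrt\tau(a+\sqrt\delta)$, and
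\[
\tfrac12a^2\le E(u)-E(Z)+B(Z,U)=\delta+\langle F(U),Z-U\rangle\le2\delta+a\sqrt\delta.
\]
Hence $a\le4\sqrt\delta$, and the remaining inequalities follow.
\end{proof}

The third lemma concerns the porous medium equation. It shows that a step is a contraction when one of the two data is resolved by the time step; no such condition is placed on the other.

\begin{lemma}\label{lem:contraction}
Consider Example~\ref{ex:pme} with $S=S^{\rm T}$ and $f=0$. There is an $\eta_0>0$, depending only on $m$, such that the following holds when $\eta\le\eta_0$. If $\hat u$ has positive components and $2^{m+2}\tau|F(\hat u)|\le\hat u$, then
\[
\|R_\tau u-R_\tau\hat u\|\le\|u-\hat u\|\qquad\text{for all } u\ge0 \text{ with } u-\hat u\in X.
\]
\end{lemma}

\begin{proof}
A hat marks quantities computed from $\hat u$, and $C$ denotes constants that depend only on $m$.

\smallskip\noindent{\bf Step 1:} We first locate the stage values $\hat Z_i$. Suppose that $|V-\hat u|\le s\hat u$ and that $s':=s+\lambda/(4\tau)\le1/2$. For $y_\pm:=(1\pm s')\hat u$, homogeneity gives $\lambda|F(y_\pm)|\le(s'-s)\hat u$. Thus $y_--\lambda F(y_-)\le V\le y_+-\lambda F(y_+)$, and (b) gives $|J_\lambda V-\hat u|\le s'\hat u$. The step lengths along any succession of stages add up to at most $2\tau$. By induction, $|\hat Z_i-\hat u|\le\hat u/2$ for all $i$.

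\smallskip\noindent{\bf Step 2:} Define
\[
e_i:=Z_i-\hat Z_i,\qquad g_i:=F(Z_i)-F(\hat Z_i),\qquad\alpha_i:=-\langle g_i,e_i\rangle,\qquad Q(v):=\sum_{\kappa=1}^N\omega_\kappa(\hat u_\kappa+|v_\kappa|)^{m-1}v_\kappa^2.
\]
We claim that
\begin{equation}\label{eq:young}
Q(e_i)\le C\alpha_i,\qquad|\langle g_i,v\rangle|\le\tfrac12\alpha_i+CQ(v)\quad\forall\,v\in X.
\end{equation}
Indeed, $\langle g_i,v\rangle=-v^{\rm T}M(Z_i^m-\hat Z_i^m)$. For scalars $z\ge0$ and $z+s\ge0$ with $s\neq0$, the quotient $((z+s)^m-z^m)/s$ is comparable to $(z+|s|)^{m-1}$, by homogeneity and compactness. Together with Step~1, this proves the first inequality. For the second, fix $x>0$ and note that $\chi(s):=(x+s)^{m-1}s$ is increasing on $\R_{\ge0}$. For $0<\gamma\le1$ and $s,t\ge0$, distinguishing the cases $t\le\gamma s$ and $t>\gamma s$, we find
\[
\chi(s)t\le\gamma\,\chi(s)s+\gamma^{-\max(1,m)}\chi(t)t.
\]
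We apply this in each component, with $\gamma$ small.

\smallskip\noindent{\bf Step 3:} Let $e:=u-\hat u$, $e_*:=U-\hat U$ and $\zeta:=\|e\|^2-\|e_*\|^2$. The principal stage $i$ reduces the squared norm of the error by at least $2\mu\alpha_i$. Hence $2\mu\sum_{i\ \rm principal}\alpha_i\le\zeta$. Let $v$ be the error $e_i$ at a principal stage where $\alpha_i$ is smallest. Then $\tau Q(v)\le C\zeta$ and $\|v\|\ge\|e_*\|$. Since $v-e$ is a sum of at most $n$ principal terms $\mu g_i$, we obtain from \eqref{eq:young} that
\[
\|e-v\|^2=\|e\|^2-\|v\|^2+2\langle v-e,v\rangle\le C\zeta.
\]
At any stage we have $e_i=\tilde e+\lambda g_i$, where $\tilde e$ is the error in the input. By \eqref{eq:young},
\[
\|e_i-v\|^2-\|\tilde e-v\|^2\le2\lambda\langle g_i,e_i-v\rangle\le-\lambda\alpha_i+C\lambda Q(v).
\]
By induction, and the convexity of the squared norm, every $Z$ as in \eqref{eq:beta} satisfies
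\[
\|Z-\hat Z-v\|^2+\tau\sum_i\beta_i\alpha_i\le\|e-v\|^2+C\tau Q(v)\le C\zeta.
\]
In particular $\|e_*-v\|^2\le C\zeta$. For $Z=Y_j$, the vector $d_j:=Y_j-\hat Y_j-e=\tau\sum_i\beta_ig_i$ satisfies $\|d_j\|^2\le C\zeta$ and, by \eqref{eq:young}, $|\langle d_j,v\rangle|\le C\zeta$. Finally, $R_\tau u-R_\tau\hat u=e_*+w$ with $w:=\sum_jc_jd_j$. For $\eta\le1$ we conclude that
\[
\|e_*+w\|^2=\|e_*\|^2+2\langle v,w\rangle+2\langle e_*-v,w\rangle+\|w\|^2\le\|e\|^2-\zeta+C\eta\zeta.
\]
It suffices to take $\eta_0:=\min(1,1/C)$.
\end{proof}

\subsection{Convergence}

Let $u^{\nu+1}:=R_\tau u^\nu$ and $t_\nu:=\nu\tau$. Our first estimate needs no regularity, so it covers solutions with free boundaries. Under Assumption~\ref{ass:gradient}, the problem \eqref{eq:ode} is the gradient flow of $E$ on $u_0+X$. Its unique solution is the limit of backward Euler approximations \cite{Brezis}, and so is nonnegative. We compare it with $u^\nu$ through variational inequalities, as is done for the backward Euler method in \cite{NSV}. By Proposition~\ref{prop:order}, the smallness conditions on $\eta$ below hold once $k$ is large in terms of $p$ and $m$.

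\begin{theorem}\label{thm:rough}
Suppose that $\eta\le1/(22\Lambda^2)$. Then, for all $\tau>0$ and $u\ge0$,
\begin{equation}\label{eq:energy}
E(R_\tau u)+\frac1{4\tau}\|R_\tau u-u\|^2\le E(u).
\end{equation}
If $u^0=u_0$, then
\begin{equation}\label{eq:rough}
\sup_{\nu\ge0}\|u^\nu-u(t_\nu)\|^2\le128\,\tau E(u_0).
\end{equation}
\end{theorem}

\begin{proof}
We write $R:=R_\tau u$ and use the notation of Lemma~\ref{lem:stages}.

\smallskip\noindent{\bf Step 1:} We have $R-U=\sum_jc_j(Y_j-U)$, so $\|R-U\|\le5\eta\sqrt{\tau\delta}$. The function $v\mapsto B(U+v,U)$ is convex and vanishes at $0$, and $\eta\le1$. By Lemmas~\ref{lem:bregman} and~\ref{lem:stages},
\[
B(R,U)\le\sum_j|c_j|\,B\big(U+{\rm sign}(c_j)(Y_j-U),U\big)\le6\Lambda\eta\delta.
\]
Consequently,
\begin{equation}\label{eq:half}
E(R)=E(U)-\langle F(U),R-U\rangle+B(R,U)\le E(U)+11\Lambda\eta\delta\le E(u)-\tfrac12\delta.
\end{equation}
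As $\|R-u\|^2\le(1+5\eta)^2\tau\delta\le2\tau\delta$, this proves \eqref{eq:energy}.

\smallskip\noindent{\bf Step 2:} Let $z\in u+X$. We use \eqref{eq:rk}, the relation $\sum_ib_i=1$ and the identity $\langle F(Z_i),Z_i-z\rangle=E(z)-E(Z_i)-B(z,Z_i)$ to write
\[
\tfrac12\|R-z\|^2-\tfrac12\|u-z\|^2\le\langle R-u,R-z\rangle=\tau\big(E(z)-E(u)+{\rm T}_1+{\rm T}_2+{\rm T}_3\big),
\]
where
\[
{\rm T}_1:=\sum_ib_i\langle F(Z_i),R-Z_i\rangle,\qquad{\rm T}_2:=\sum_ib_i(E(u)-E(Z_i)),\qquad{\rm T}_3:=-\sum_ib_iB(z,Z_i).
\]
We have $\sum_i|b_i|\le2$. By Lemma~\ref{lem:stages}, also $\tau\sum_i|b_i|\,\|F(Z_i)\|^2\le(1+6\eta)\delta\le2\delta$ and $\|R-Z_i\|\le6\sqrt{\tau\delta}$. Hence ${\rm T}_1\le12\delta$ and ${\rm T}_2\le12\delta$. Next, $D(Z_i,U)^2\le6\Lambda\delta$, and the triangle inequality for $D$ gives
\[
\frac1{2\Lambda}D(z,U)^2-6\delta\le B(z,Z_i)\le2\Lambda D(z,U)^2+12\Lambda^2\delta.
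\]
We use the lower bound at the principal stages and the upper bound at the auxiliary ones, and obtain
\[
{\rm T}_3\le\Big(4\eta\Lambda-\frac1{2\Lambda}\Big)D(z,U)^2+(6+24\eta\Lambda^2)\delta\le8\delta.
\]
In view of \eqref{eq:half}, we have shown that
\begin{equation}\label{eq:evi}
\tfrac12\|R-z\|^2-\tfrac12\|u-z\|^2\le\tau\,(E(z)-E(u))+64\,\tau\,(E(u)-E(R)).
\end{equation}

\smallskip\noindent{\bf Step 3:} The exact solution satisfies $\frac{\rm d}{{\rm d}t}\frac12\|u(t)-u^\nu\|^2\le E(u^\nu)-E(u(t))$, and $E(u(t))$ is nonincreasing. Therefore
\[
\tfrac12\|u(t_{\nu+1})-u^\nu\|^2-\tfrac12\|u(t_\nu)-u^\nu\|^2\le\tau\big(E(u^\nu)-E(u(t_{\nu+1}))\big).
\]
Adding \eqref{eq:evi} with $u=u^\nu$ and $z=u(t_{\nu+1})$ gives
\[
\|u^{\nu+1}-u(t_{\nu+1})\|^2-\|u^\nu-u(t_\nu)\|^2\le128\,\tau\,(E(u^\nu)-E(u^{\nu+1})).
\]
Summation over $\nu$ proves \eqref{eq:rough}.
\end{proof}

Our second estimate shows that the full order $p$ is attained for smooth solutions, also when $\tau\gg h^2$. We consider \eqref{eq:intro} on the torus $\R^d/\mathbb Z^d$, with a uniform grid of spacing $h$. We take $F(v)=\Delta_h(v^m)$, where $\Delta_h$ is the $(2d+1)$-point Laplacian, so that $M=h^dI$ and $S=-h^d\Delta_h$. Then $X$ consists of the grid functions with mean zero, and $\|v\|\le C\|v\|_\infty$ on $X$ by the discrete Poincar\'e inequality. Let $P_h$ map a function to its averages over the grid cells.

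\begin{theorem}\label{thm:smooth}
Suppose that $\eta\le\eta_0$. Let $u$ be a smooth, strictly positive, periodic solution of \eqref{eq:intro} on $[0,T]$, and let $u^0:=P_hu(0)$. There are constants $\tau_0>0$ and $C$, independent of $h$ and $\tau$, such that
\[
\max_{t_\nu\le T}\|u^\nu-P_hu(t_\nu)\|\le C(\tau^p+h^2)\qquad\text{for } 0<\tau\le\tau_0.
\]
\end{theorem}

\begin{proof}
Let $\hat u:=P_hu(t_\nu)$, where $t_{\nu+1}\le T$. We first bound the local error. Solve the stage equations for the operator $v\mapsto\Delta(v^m)$ and the datum $u(t_\nu)$ as formal power series in $\tau$, and truncate the series after the term $\tau^p$. This gives functions $z_i$ that are positive for small $\tau$ and have the same mean as $u(t_\nu)$. They are bounded in every $C^q$ norm, uniformly in $\nu$ and $\tau\le\tau_0$, and they satisfy the stage equations up to $O(\tau^{p+1})$ in the maximum norm. By the order conditions, their combination \eqref{eq:method} is the Taylor polynomial of degree $p$ of $u(t_\nu+\tau)$.

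By Taylor expansion in space, $F(P_hz_i)=P_h\Delta(z_i^m)+O(h^2)$. Hence the vectors $P_hz_i$ satisfy the discrete stage equations with residuals that lie in $X$ and have norm at most $C\tau(\tau^p+h^2)$. Now \eqref{eq:monotone} implies that
\[
\|y-z\|\le\|(y-\lambda F(y))-(z-\lambda F(z))\|\qquad\text{for } y,z\ge0 \text{ with } y-z\in X.
\]
Induction over the finitely many stages gives $\|\hat Z_i-P_hz_i\|\le C\tau(\tau^p+h^2)$. As \eqref{eq:method} is a fixed linear combination of stage values,
\[
\|R_\tau\hat u-P_hu(t_{\nu+1})\|\le C\tau(\tau^p+h^2).
\]
Moreover, $|F(\hat u)|\le C\hat u$ uniformly in $h$, and $u^\nu-\hat u\in X$ because mass is conserved. Lemma~\ref{lem:contraction} thus applies for small $\tau_0$, and
\[
\|u^{\nu+1}-P_hu(t_{\nu+1})\|\le\|u^\nu-P_hu(t_\nu)\|+C\tau(\tau^p+h^2).
\]
Summation over $\nu$ completes the proof.
\end{proof}

\section{Second-order schemes in closed form}\label{sec:explicit}

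For order two no averaging is needed, and two backward Euler chains suffice.

\begin{proposition}\label{prop:second}
Let $m_0>1/2$ with $m_0\ne1$, and let $n\ge1$ and $0<r<1$ satisfy
\begin{equation}\label{eq:nr}
\frac1{n+1}\le\frac{r\,(1-r^{m_0-1})^2}{(1-r^{m_0})^2}.
\end{equation}
Such an $r$ exists whenever $n+1>m_0^2/(m_0-1)^2$. Define
\[
\theta:=\frac n{n+1}\,\frac{1-r^{m_0}}{1-r^{2m_0-1}},\qquad c:=\frac{n+1}n\,\frac{(1-r)(1-r^{2m_0-1})}{(1-r^{m_0})^2},\qquad\lambda:=\frac{\theta\tau}n.
\]
Then the $2n$-stage method
\[
R_\tau u:=(1-c)\,u+\frac c{1-r}\Big(J_\lambda^{\,n}u-r\,J^{\,n}_{r^{m_0-1}\lambda}u\Big)
\]
has order at least two. It preserves nonnegativity for all $\tau>0$ and all admissible $F$ of degree $m$, where $m\ge m_0$ if $m_0>1$, and $m\le m_0$ if $m_0<1$.
\end{proposition}

\begin{proof}
The right-hand side of \eqref{eq:nr} tends to $(m_0-1)^2/m_0^2$ as $r\to1$, which gives the existence of $r$. For smooth $F$,
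\[
J^{\,n}_{s/n}u=u+sF(u)+\frac{n+1}{2n}s^2F'(u)F(u)+O(s^3).
\]
The conditions for order two are therefore
\[
c\,\theta\,\frac{1-r^{m_0}}{1-r}=1,\qquad c\,\theta^2\,\frac{1-r^{2m_0-1}}{1-r}=\frac n{n+1},
\]
and they hold by the choice of $\theta>0$ and $c>0$. The identity
\[
(1-r^{m_0})^2-(1-r)(1-r^{2m_0-1})=r(1-r^{m_0-1})^2
\]
shows that \eqref{eq:nr} is equivalent to $c\le1$. Finally, $r^{m_0-1}=\tilde r^{\,m-1}$ for some $\tilde r\in[r,1)$, and Lemma~\ref{lem:scaling} gives $r\,J^{\,n}_{r^{m_0-1}\lambda}u\le J_\lambda^{\,n}(\tilde ru)\le J_\lambda^{\,n}u$.
\end{proof}

The choices $(m_0,n,r)=(2,4,\frac12)$, $(3,2,\frac12)$ and $(1-\log_52,\,1,\frac15)$ give the following second-order methods, with eight, four and two stages:
\begin{alignat*}{2}
R_\tau u&=\tfrac1{36}\,u+\tfrac{35}{36}\big(2J^{\,4}_{6\tau/35}u-J^{\,4}_{3\tau/35}u\big)&\qquad&\text{for } m\ge2,\\
R_\tau u&=\tfrac5{98}\,u+\tfrac{93}{98}\big(2J^{\,2}_{28\tau/93}u-J^{\,2}_{7\tau/93}u\big)&&\text{for } m\ge3,\\
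R_\tau u&=\tfrac19\,u+\tfrac29\big(5J_{3\tau/2}u-J_{3\tau}u\big)&&\text{for } 0<m\le\tfrac12.
\end{alignat*}
Each needs only a backward Euler solver, and its two chains can be computed in parallel. The proof of Corollary~\ref{cor:max} applies to these methods unchanged. The estimates of Section~\ref{sec:error} rely on a small correction, and we do not claim them for these short schemes.

The number of stages in Proposition~\ref{prop:second} grows like $(m_0-1)^{-2}$ as $m_0\to1$. Proposition~\ref{prop:limits} shows that the method must depend on $m_0$, but we do not know the smallest possible number of stages, for order two or for higher orders.

\end{document}
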